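# $b\to s\gamma$ decays in the Left-Right Symmetric Model with right-handed mixing fixed by parity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $b\to s\gamma$ in the parity-symmetric Left-Right Model, with no ansatz for the right-handed mixing matrix $V_R$ and no expansion in the spontaneous CP phase. Exact sum rules show that $|V_R|=|V_L|$ holds only if the vacuum or the Yukawa couplings conserve CP. For the observed quark masses and mixings, we prove that the solutions of the parity conditions form exactly 16 closed curves. On all of them, the two elements of $V_R$ that enter $b\to s\gamma$ are given in closed form with a proven error of at most 2%. The phases of the two dipole coefficients are then locked together. The resulting correlation among ${\cal BR}(b\to s\gamma)$, $P_\Lambda$, $A_{CP}$ and $B_s$ mixing does not depend on the heavy masses.

## I. Introduction

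In the Left-Right Symmetric Model (LRSM) [1], with gauge group $SU(2)_L\times SU(2)_R\times U(1)$, parity is broken spontaneously. The quark masses come from one bidoublet,

$$\langle\Phi\rangle={\rm diag}(k_1,\;k_2e^{i\alpha}),\qquad r\equiv k_2/k_1<1 .\tag{1}$$

Parity sets $g_R=g_L$ and makes the two Yukawa matrices $h,\tilde h$ Hermitian. For $m_s\to0$, the decay $b\to s\gamma$ is described by

$$H_{\rm eff}=-\frac{4G_F}{\sqrt2}V_L^{ts*}V_L^{tb}\,\frac{e\,m_b}{16\pi^2}\left[C_{7L}\,\bar s_L\sigma^{\mu\nu}b_R+C_{7R}\,\bar s_R\sigma^{\mu\nu}b_L\right]F_{\mu\nu}.\tag{2}$$

The top-quark loops enhanced by $m_t/m_b$ give [2,3]

$$C_{7L}=C_7^{SM}(1+z),\quad C_{7R}=C_7^{SM}z',\qquad z=k\rho_b,\quad z'=k\rho_s^*,\qquad \rho_j\equiv e^{i\alpha}\frac{V_R^{tj}}{V_L^{tj}},\tag{3}$$

$$k\,C_7^{SM}=\frac{m_t}{m_b}\frac{2r}{1+r^2}\left[\frac{M_1^2}{M_2^2}f_W+\Big(\frac{1+r^2}{1-r^2}\Big)^2f_H\right].\tag{4}$$

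Here $M_{1,2}$ are the charged gauge boson masses. The loop functions $f_W$ and $f_H$ include the QCD evolution, and $f_H$ depends on the charged scalar mass $M_H$. We shall only use that $k$ is real.

Kim and Kim [3] showed that the rate, the $\Lambda$ polarization in $\Lambda_b\to\Lambda\gamma$ and the mixing-induced CP asymmetry can together determine the model parameters. They assumed $|V_R|=|V_L|$. They obtained a correlation among these observables only for $V_R=V_L$. In their general case the phases of $\rho_b$ and $\rho_s$ are free, and $M_2$ and $M_H$ are inputs. Later analyses also allowed free right-handed angles [4,5].

Parity, however, determines $V_R$. This was first studied numerically [6]. Zhang, An, Ji and Mohapatra [7] solved for $V_R$ through third order in the Cabibbo angle, taking the up-type mass matrix Hermitian. Senjanović and Tello [8] derived the exact equations and solved them as a series in $\epsilon=2r\sin\alpha/(1-r^2)$. They resummed the dominant phase and checked the result numerically. The global fit of Ref. [9], which includes $B\to X_s\gamma$, uses this series through fourth order. These treatments give neither an error bound nor a proof that all solutions have been found. The issue is not academic, since the analogous equations for leptons have branches with large left-right misalignment [10].

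Here we settle both points for quarks. To our knowledge the sum rules (15), the classification and error bounds of Sec. III B, and the correlations of Sec. IV B are new. As in Ref. [8], the parity relations are used at tree level.

## II. Observables that probe the chirality

### A. Inclusive rate and $\Lambda$ polarization

At leading order, the rate and the polarization in $\Lambda_b\to\Lambda\gamma$ [3,11] are

$$R\equiv\frac{{\cal BR}(b\to s\gamma)}{{\cal BR}(b\to s\gamma)_{SM}}=|1+z|^2+|z'|^2,\tag{5}$$

$$P_\Lambda=\frac{|1+z|^2-|z'|^2}{R}.\tag{6}$$

### B. Mixing-induced CP asymmetry

Let $\phi_M$ be the measured mixing phase of the decaying meson. The asymmetry in $B_{d,s}\to M^0\gamma$, with the CP eigenvalue of $M^0$ factored out, is [12]

$$A_{CP}=\sqrt{1-P_\Lambda^2}\;\sin\left[\phi_M-\arg(1+z)-\arg z'\right].\tag{7}$$

The dominant left-right contribution to $B_s$ mixing has the following phase relative to the Standard Model amplitude [3]:

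$$\sigma=\pi+\arg(\rho_b\rho_s^*).\tag{8}$$

## III. Right-handed mixing from parity

For a matrix $T$ we write ${\rm Re}\,T=(T+T^\dagger)/2$ and ${\rm Im}\,T=(T-T^\dagger)/2i$. The operator and Frobenius norms are $\|T\|$ and $\|T\|_F$.

### A. Exact relations

With $w=re^{i\alpha}$, the mass matrices are

$$M_u=k_1(h+w^*\tilde h),\qquad M_d=k_1(wh+\tilde h).\tag{9}$$

Hermiticity of $h$ and $\tilde h$ is equivalent to [8]

$$M_u^\dagger=(1-i\epsilon w)M_u+i\epsilon M_d,\qquad M_d^\dagger=(1+i\epsilon w^*)M_d-i\epsilon M_u.\tag{10}$$

Define $\tau\in(-1,1)$ by $\epsilon=2\tau/(1-\tau^2)$, and let $\kappa=\sqrt{1+\epsilon^2}=(1+\tau^2)/(1-\tau^2)$. Then $1-i\epsilon w=(1-w^2)/(1-r^2)=\kappa e^{i\varphi}$ with $\varphi$ real. The matrices $U=e^{i\varphi/2}M_u$ and $D=e^{-i\varphi/2}M_d$ obey

$$U^\dagger=\kappa U+i\epsilon D,\qquad D^\dagger=\kappa D-i\epsilon U.\tag{11}$$

Equivalently, with $A={\rm Re}\,U$ and $B={\rm Re}\,D$,

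$$U=A-i\tau B,\qquad D=B+i\tau A.\tag{12}$$

Let $\tilde V_R=e^{i\varphi}V_R$ be the right-handed mixing matrix of $(U,D)$, and let $\tilde\rho_j=\tilde V_R^{tj}/V_L^{tj}$. The phase $\alpha'=\alpha-\varphi$ is that of $w-r^2w^*$, so

$$\rho_j=e^{i\alpha'}\tilde\rho_j,\qquad \sin\alpha'=\frac{1+r^2}{r}\,\frac{\tau}{1+\tau^2}.\tag{13}$$

Taking norms in $i\epsilon U=\kappa D-D^\dagger$ gives $|\epsilon|m_t\le(\kappa+1)m_b$, that is,

$$|\tau|\le m_b/m_t .\tag{14}$$

This is an exact form of the estimate $|\epsilon|\lesssim 2m_b/m_t$ of Refs. [7,8].

We next derive the sum rules. Put $C=i[A,B]$, $H_u^L=UU^\dagger$ and $H_u^R=U^\dagger U$, and likewise for $D$. For real $\lambda$, Eq. (12) gives

$$H_u^{L,R}+\lambda H_d^{L,R}=S\pm gC,\qquad S=(1+\tau^2\lambda)A^2+(\tau^2+\lambda)B^2,\quad g=\tau(1+\lambda).$$

By cyclicity of the trace, ${\rm tr}\,A^nC={\rm tr}\,B^nC=0$ and

$${\rm tr}\,C^3=3i\,{\rm tr}(A^2BAB^2-A^2B^2AB)=-3\,{\rm tr}(\{A^2,B^2\}C).$$

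Hence ${\rm tr}(S+gC)^2={\rm tr}(S-gC)^2$, while

$${\rm tr}(S+gC)^3-{\rm tr}(S-gC)^3=6g\,{\rm tr}\,S^2C+2g^3{\rm tr}\,C^3=-2\tau(1-\tau^2)^2\lambda(1+\lambda)\,{\rm tr}\,C^3 .$$

Since $C$ is traceless, ${\rm tr}\,C^3=3\det C$. Also $2\tau C=[M_u,M_u^\dagger]=2k_1k_2\sin\alpha\;i[h,\tilde h]$. We now compare powers of $\lambda$. With $\Delta_{ij}=|V_R^{ij}|^2-|V_L^{ij}|^2$, for $i=u,c,t$ and $j=d,s,b$, the result is

$$\begin{aligned}\sum m_i^2m_j^2\,\Delta_{ij}&=0,\\ \sum m_i^4m_j^2\,\Delta_{ij}=\sum m_i^2m_j^4\,\Delta_{ij}&=2k_1k_2(k_1^2-k_2^2)^2\sin\alpha\,\det\big(i[h,\tilde h]\big).\end{aligned}\tag{15}$$

These identities involve no approximation. They show that **$|V_R|=|V_L|$ requires $k_2\sin\alpha=0$ or $\det[h,\tilde h]=0$.**

The converse is known [7,10]. In the first case the mass matrices are Hermitian, and $V_R=V_L$ up to signs. In the second, $h$ and $\tilde h$ are real in some basis [13], and $V_R=V_L^*$ up to row and column phases. The second case is excluded by the measured CP violation in $B$ decays [7,14].

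### B. The complete solution

We set $m_b=1$ and assume only that

$$\begin{gathered}m_t\ge58,\quad 0.20\le m_c\le0.24,\quad 0.0003\le m_u\le0.0006,\\ 0.018\le m_s\le0.021,\quad 0.0008\le m_d\le0.0011,\\ 0.039\le|V_L^{ts}|,\quad 1-|V_L^{tb}|^2\le0.045^2,\quad |V_L^{td}|\le0.22|V_L^{ts}|,\\ |V_L^{us}|,|V_L^{cd}|\le0.23,\quad |V_L^{ub}|\le0.0042 .\end{gathered}\tag{16}$$

These ranges contain the measured values at a common scale [15].

In the basis of left-handed down-type mass eigenvectors, $D={\rm diag}(m_d,m_s,m_b)N$ with $N$ unitary. In the corresponding up-type basis, $U={\rm diag}(m_u,m_c,m_t)M$ with $M$ unitary. For given masses and $V_L$, a solution of Eq. (12) is a triple $(\tau,N,M)$.

The overall sign of $(U,D)$ does not affect $V_R$, and we fix it by ${\rm Re}\,M_{tt}>0$. Let $\theta=\arg N_{bb}$. Let $s_u,s_c,s_d,s_s$ be the signs of the real parts of $M_{uu},M_{cc},N_{dd},N_{ss}$. None of these real parts can vanish, as shown below.

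**Result.** *For every $\theta$ and every choice of the four signs there is exactly one solution, and there are no other solutions. Each of them satisfies*

$$\left|\tau\, m_t/m_b-\sin\theta\right|\le0.005\,|\sin\theta|,\tag{17}$$

$$\left|\tilde\rho_b^{\,*}-e^{i\theta}\right|\le0.01,\qquad \left|\tilde\rho_s^{\,*}-e^{2i\theta}F(\theta)\right|\le0.02 .\tag{18}$$

*The function $F$ contains only $\theta$, two of the signs, and measured quantities:*

$$F=\left(n_0+\frac{V_L^{td*}}{V_L^{ts*}}\,\ell\right)\left[1-2i\sin\theta\left(\frac{m_s}{m_b}n_0+s_c\frac{m_c}{m_t}e^{-i\theta}\right)\right],\tag{19}$$

$$\begin{gathered}n_0=ip+s_s\sqrt{1-p^2-|\ell|^2-4|V_L^{ts}|^2\sin^2\theta},\qquad p=X_{ss},\qquad \ell=2iX_{sd},\\ X_{jk}=\frac{m_b}{m_s}\sin\theta\left(V_L^{tj*}V_L^{tk}+s_c\frac{m_c}{m_t}V_L^{cj*}V_L^{ck}\right).\end{gathered}\tag{20}$$

The 32 sign choices known at $\tau=0$ thus lie in pairs, at $\theta=0$ and $\pi$, on 16 closed curves. The bound (14) is attained to within 0.5%.

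The leading structure of Eq. (18), with $F$ replaced by $ip+s_s\sqrt{1-p^2}$, is that of Ref. [7]. To first order in $\theta$, Eq. (18) agrees with Eq. (11) of the second paper in Ref. [8] within the stated errors.

The proof occupies the next three subsections. There, $O(\delta)$ denotes a number or vector of norm at most $\delta$.

### C. Bounds obeyed by every solution

**Up sector.** Let $u,c,t$ be the left-handed up-type eigenvectors, with components $t_j=V_L^{tj*}$ and so on in the down-type basis. Let $\Pi=1-tt^\dagger$. Equations (14) and (16) give $|\tau|\le1/58$, $|\epsilon|\le0.0345$ and

$$\|\Pi D\|\le\sqrt{0.045^2+m_s^2}\le0.05,\qquad \|u^\dagger D\|=\Big(\sum_j m_j^2|V_L^{uj}|^2\Big)^{1/2}\le0.0065.\tag{21}$$

Put $\xi=(1-|M_{tt}|^2)^{1/2}$. Then $\|\Pi U^\dagger t\|=m_t\xi$ and $\|\Pi Ut\|\le m_c\xi$, so Eq. (11) gives $(m_t-\kappa m_c)\xi\le0.05|\epsilon|$. Its $(u,c)$ element gives $m_c|M_{cu}|\le\kappa m_u+0.0065|\epsilon|$. The diagonal of ${\rm Im}\,U=-\tau B$ bounds ${\rm Im}\,M_{ii}$. Altogether,

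$$\begin{gathered}m_t\xi\le0.00174,\qquad m_c|M_{cu}|\le8.3\times10^{-4},\\ m_t|{\rm Im}\,M_{tt}|\le1/58,\qquad m_c|{\rm Im}\,M_{cc}|\le8.7\times10^{-4},\qquad |{\rm Im}\,M_{uu}|\le0.38 .\end{gathered}\tag{22}$$

By unitarity, all off-diagonal elements of $M$ are below $0.005$.

Define $Z=A-m_t\,tt^\dagger-s_cm_c\,cc^\dagger$. From $A_{ii}=m_i{\rm Re}\,M_{ii}$ and $1-|{\rm Re}\,M_{ii}|\le1-({\rm Re}\,M_{ii})^2$, Eq. (22) gives $|Z_{tt}|,|Z_{cc}|\le10^{-5}$.

The other elements follow from $A=(U+i\tau D)/(1-\tau^2)$. This gives $\|\Pi Zt\|\le8.7\times10^{-4}$ and $\|u^\dagger Z\|\le7.2\times10^{-4}$. Adding squares, we find $\|Z\|_F\le0.0016$.

With $a=\tau m_t$ and $a_c=s_c\tau m_c$, we have $|a|\le1$ and

$$\tau A=a\,tt^\dagger+E,\quad E=a_c\,cc^\dagger+\tau Z,\qquad |a_c|\le0.00414|a|,\quad \|\tau Z\|\le2.8\times10^{-5}|a|.\tag{23}$$

**Down sector.** The equation ${\rm Im}\,D=\tau A$ reads

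$$m_jN_{jk}-m_kN_{kj}^*=2i\left(a\,t_jt_k^*+E_{jk}\right).\tag{24}$$

We split off the third generation by writing

$$N=\begin{pmatrix}n&y\\x^T&\nu\end{pmatrix},\qquad \hat m={\rm diag}(m_d,m_s),$$

and denote the $(d,s)$ components by $\perp$. The last column of Eq. (24) is

$$x^*=\hat m\,y-2ia\,t_b^*\,t_\perp-2iE_{\perp b},\qquad {\rm Im}\,\nu=a|t_b|^2+E_{bb},\tag{25}$$

where $\|E_{\perp b}\|\le2.15\times10^{-4}$ and $|E_{bb}|\le3.7\times10^{-5}|a|$. Unitarity gives $\|x\|=\|y\|$. Hence $(1-m_s)\|x\|\le0.09043$, and

$$\|x\|=\|y\|\le0.0924,\qquad |\nu|\ge0.9957,\qquad |x_d|\le0.021 .\tag{26}$$

Since ${\rm Im}\,\nu=|\nu|\sin\theta$, the second equation in (25) proves Eq. (17).

The ranges (16) imply $|p|\le0.343$ and $|\ell|\le0.156$. The same bounds hold with $a$ in place of $\sin\theta$. The $(s,d)$ element of Eq. (24) therefore gives

$$|N_{sd}|\le0.156+0.0032+0.0612\,|N_{ds}|.$$

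Unitarity gives $|N_{ds}|^2\le|N_{sd}|^2+|x_d|^2$. Combining these with the diagonal elements of Eq. (24) and with Eq. (17), we get

$$\begin{gathered}|N_{sd}|\le0.171,\quad |N_{ds}|\le0.173,\quad |{\rm Im}\,N_{ss}|\le0.345,\quad |{\rm Im}\,N_{dd}|\le0.44,\\ N_{sd}=\ell+O(0.015),\qquad {\rm Im}\,N_{ss}=p+O(0.0033).\end{gathered}\tag{27}$$

In particular, every diagonal element of $M$ and $N$ other than $N_{bb}$ has a real part of modulus above $0.8$.

### D. The top row of $V_R$

The rows of $N$ are the adjoints of the right-handed down-type eigenvectors. Therefore $\tilde\rho_j^{\,*}=(Nt_R)_j/t_j$, where $t_R=M_{tt}^*\,t+O(\xi)$ is the right-handed top eigenvector. By Eq. (22), replacing $t_R$ by $t$ changes $\tilde\rho_b$ by less than $0.0004$ and $\tilde\rho_s$ by less than $0.002$.

For $j=b$ we have

$$(Nt)_b/t_b=\nu+x^Tt_\perp/t_b=e^{i\theta}+O(0.0043+0.0042).$$

This proves the first bound in Eq. (18).

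For $j=s$, unitarity gives $y=-nx^*/\nu^*$, so $(Nt)_\perp=n(t_\perp-t_bx^*/\nu^*)$. Inserting both equations (25) yields the exact relation

$$(Nt)_\perp=e^{2i\theta}\,n\,(t_\perp+v),\qquad \nu v=-t_b\,\hat m\,y+2i\left(t_bE_{\perp b}-E_{bb}\,t_\perp\right).\tag{28}$$

This is the origin of the doubled phase.

Let $G=(nt_\perp)_s/t_s=N_{ss}+N_{sd}\,t_d/t_s$. Equations (26) and (27) and the Schwarz inequality give $0.943\le|G|\le1.024$. From $y=-nx^*/\nu^*$ and Eq. (25),

$$\nu^*y_s=2ia\,t_b^*\,t_s\,G+O(0.0024).\tag{29}$$

There are three contributions to $(nv)_s/t_s$.

1. By Eq. (29), the term with $m_sy_s$ equals $-2ia\,m_sN_{ss}G+O(0.0018)$. The error includes the replacement of $|t_b|^2/|\nu|^2$ by 1.
2. The term with $m_dy_d$ is $O(0.0005)$.
3. The identity $uu^\dagger+cc^\dagger+tt^\dagger=1$ gives $E_{\perp b}=-a_c\,t_b^*\,t_\perp+O(4.6\times10^{-5})$. The terms with $E$ thus equal $-2ia_ce^{-i\theta}G+O(0.0026)$.

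Their sum gives

$$e^{-2i\theta}\frac{(Nt)_s}{t_s}=G\left[1-2i\left(a\,m_sN_{ss}+a_ce^{-i\theta}\right)\right]+O(0.005).\tag{30}$$

It remains to compare $N_{ss}$ with $n_0$. By Eq. (29), $|y_s|=2|t_s\sin\theta|+O(0.009)$. With Eq. (27), the quantity

$$({\rm Re}\,N_{ss})^2=1-({\rm Im}\,N_{ss})^2-|N_{sd}|^2-|y_s|^2$$

differs from the radicand in Eq. (20) by at most $0.009$. Both square roots exceed $0.918$. Hence $N_{ss}=n_0+O(0.006)$ and $G=n_0+\ell\,t_d/t_s+O(0.01)$.

The bracket in Eq. (30) has modulus at most $1.051$, and it differs from the bracket in Eq. (19) by at most $0.0006$. The first term of Eq. (30) is therefore $F+O(0.012)$. The total error is at most $0.012+0.005+0.002<0.02$, which completes the proof of Eq. (18).

### E. Counting the solutions

Equation (12) imposes 18 real conditions on the 19 real variables $(\tau,N,M)$. We first show that, at any solution, the linearized conditions together with $\delta\theta=0$ force all variations to vanish.

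Write $\delta D=YN$, where $Y$ is the diagonal mass matrix times an anti-Hermitian matrix. Then $Y_{jj}$ is imaginary, and $|Y_{jk}|\le0.062|Y_{kj}|$ for $j<k$. The condition $\delta\theta=0$ gives $|Y_{bb}|\le\|Y\|_F\|y\|/|\nu|\le0.093\|Y\|_F$.

Let $N_0$ be the diagonal matrix of the phases of $N_{jj}$. By Eqs. (26) and (27), $\|N-N_0\|\le0.3$.

An off-diagonal pair contributes at least

$$\tfrac12(1-0.062)^2|Y_{kj}|^2\ge0.438\left(|Y_{kj}|^2+|Y_{jk}|^2\right)$$

to $\|{\rm Im}(YN_0)\|_F^2$. The diagonal elements with $j=d,s$ contribute at least $0.64|Y_{jj}|^2$. It follows that $\|{\rm Im}(YN_0)\|_F\ge0.65\|Y\|_F$, and so $\|{\rm Im}\,\delta D\|_F\ge0.35\|Y\|_F$.

The same argument applies to $U$, where no diagonal element is exceptional. Thus

$$\|\delta D\|_F\le3\|{\rm Im}\,\delta D\|_F,\qquad \|\delta U\|_F\le3\|{\rm Im}\,\delta U\|_F.\tag{31}$$

The linearized conditions are

$${\rm Im}\,\delta D=A\,\delta\tau+\tau\,\delta A,\qquad {\rm Im}\,\delta U=-B\,\delta\tau-\tau\,\delta B.$$

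Here $\|A\|_F\le1.001m_t$, $\|B\|_F\le1.001$ and $|\tau|m_t\le1$. With Eq. (31) they give $\|\delta D\|_F\le3.1m_t|\delta\tau|$ and $\|\delta U\|_F\le13|\delta\tau|$.

Since $A_{bb}\ge0.99m_t$, the $(b,b)$ element of the first condition implies $|\delta\nu|\ge0.98m_t|\delta\tau|$. On the other hand, $\delta\theta=0$ and $|\nu|^2=1-\|x\|^2$ imply $|\delta\nu|\le0.093\|\delta x\|\le0.29m_t|\delta\tau|$. Therefore $\delta\tau=0$, and then $\delta D=\delta U=0$.

By the inverse function theorem, the solution set is a smooth curve on which $\theta$ is a local coordinate. The set is compact by Eq. (14), and the four signs are locally constant on it. Each sign sector is therefore a finite covering of the $\theta$ circle.

We count the sheets at $\theta=0$, where Eq. (17) forces $\tau=0$. Then $U$ and $D$ are Hermitian with nondegenerate squares, so $M={\rm diag}(s_u,s_c,1)$ and $N={\rm diag}(s_d,s_s,1)$. Each of these is a solution. Every sector thus has exactly one sheet, which proves the Result.

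## IV. Combined Analysis

### A. Simple Case

The correlation of Ref. [3] was derived for $V_R=V_L$ with arbitrary $\alpha$. Parity does not allow this. If $k_2\sin\alpha\ne0$, Eq. (15) would force real Yukawa matrices. The Jarlskog invariants of $V_R$ and $V_L$ would then be opposite as well as equal, and hence zero.

The consistent simple case is $\sin\alpha=0$. It is also what the limit on strong CP violation selects in the absence of a Peccei-Quinn mechanism [9,16]. Then $z$ is real and $z'=\pm z$, and Eqs. (5)–(7) give

$$|P_\Lambda|=\frac{\sqrt{2R-1}}{R},\qquad A_{CP}=\pm\Big(1-\frac1R\Big)\sin\phi_M .\tag{32}$$

### B. General Case

Now let $r$, $\alpha$, $M_2$ and $M_H$ be arbitrary. Equations (3), (13) and (18) give

$$\boxed{\;z=k\,e^{i(\alpha'-\theta)},\qquad z'=k\,e^{i(2\theta-\alpha')}F(\theta)\;}\tag{33}$$

with errors of at most $0.01|k|$ and $0.02|k|$. The substitution $(\theta,s_s)\to(\theta+\pi,-s_s)$ reverses the sign of $F$, so we may take $k>0$.

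For orientation, we evaluate $F\equiv|F|e^{i\chi}$ at $\theta=\pi/2$, where $|\sin\theta|$ is largest. We take $(m_t,m_c,m_s)/m_b=(59.3,\,0.218,\,0.0187)$, $|V_L^{ts}|=0.0411$, $|V_L^{td}|=0.00858$, $|V_L^{cs}|=0.9735$, $|V_L^{cd}|=0.2249$ and $J=3.12\times10^{-5}$.

| $(s_c,s_s)$ | $(+,+)$ | $(+,-)$ | $(-,+)$ | $(-,-)$ |
|---|---|---|---|---|
| $\lvert F\rvert$ | 0.993 | 1.007 | 1.008 | 0.993 |
| $\chi$ | $0.274$ | $\pi-0.269$ | $-0.141$ | $\pi+0.143$ |

Roughly, $\sin\chi\approx0.27\sin\theta$ for $s_c=+1$ and $\sin\chi\approx-0.14\sin\theta$ for $s_c=-1$. With the same inputs, the approximation of Ref. [7] gives $\chi=-0.096$ in the $(-,+)$ column. The difference from our value is more than twice our error bound.

Setting $|F|=1$, we can invert Eqs. (5) and (6):

$$k=\sqrt{\frac{R(1-P_\Lambda)}2},\qquad \cos(\theta-\alpha')=\frac{RP_\Lambda-1}{\sqrt{2R(1-P_\Lambda)}} .\tag{34}$$

The asymmetry is then

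$$A_{CP}=\sqrt{1-P_\Lambda^2}\;\sin\left[\phi_M-2\theta-\chi(\theta)+\alpha'-\arg\big(1+ke^{i(\alpha'-\theta)}\big)\right].\tag{35}$$

By Eqs. (13) and (14), $|\sin\alpha'|\le(m_b/m_t)(1+r^2)/r$, which is about $0.04$ at $r=1/2$. This is twice the inverse of the enhancement factor in Eq. (4). So $\alpha'$ is of the same order as the unenhanced terms already omitted there. To that accuracy we may set $\alpha'=0$, absorbing a possible $\pi$ in the sign of $k$. Three consequences follow.

First, Eqs. (34) and (35) predict $A_{CP}$ from $R$ and $P_\Lambda$, up to the sign of $\theta$ and the choice of $s_c$ and $s_s$. No heavy mass or loop function appears. The general case, for which Ref. [3] had no correlation, is thus as predictive as the simple case of that paper.

The prediction itself is different, because $V_R=V_L$ would put $\theta$ in place of $2\theta+\chi$. For example, take $RP_\Lambda=1$, small $k$ and $\phi_M\simeq0$. The ansatz $V_R=V_L$ gives $|A_{CP}|/\sqrt{1-P_\Lambda^2}\simeq1$, whereas parity gives about $0.27$ or $0.14$.

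Second, the measured angle fixes a parameter of the vacuum without any knowledge of $M_2$ or $M_H$. By Eq. (17),

$$\left|\frac{r\sin\alpha}{1-r^2}\right|=\frac{m_b}{m_t}\,|\sin\theta|,\tag{36}$$

with a relative error below $0.6\%$.

Third, Eq. (8) becomes $\sigma=\pi+\theta+\chi(\theta)$, so

$$\arg\frac{C_{7R}}{C_7^{SM}}=2\sigma-\chi\pmod\pi .\tag{37}$$

Up to the small calculable shift $\chi$ (mod $\pi$), the phase of the wrong-helicity amplitude is twice the new phase in $B_s$ mixing. This test does not require a precise value of $R$.

The proven errors apply to $V_R$. Equations (34)–(37) also inherit the approximations made in Eqs. (3)–(8). These neglect charm loops, unenhanced terms, electroweak running, and the $m_s$ and long-distance contributions to the wrong-helicity amplitude.

The expected effects are small. For $M_2\ge5.5$ TeV [9], the numerical coefficients of Ref. [5] limit the gauge-boson part of $k$ to about $0.013$. A test therefore needs percent-level control of the neglected terms. It should use observables linear in $z'$, such as $A_{CP}$ and the $B\to K^*e^+e^-$ angular asymmetries [17], since $1-P_\Lambda\simeq2k^2$. Kaon data and electric dipole moments restrict $k$ and $\theta$ further [9], and we have not refitted them.

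In conclusion, the assumption $|V_R|=|V_L|$ can be removed from the analysis of $b\to s\gamma$. Parity allows exactly 16 one-parameter families of right-handed mixing matrices, and Eq. (33) holds on all of them. The correlations that follow test the restoration of parity itself, for any value of the spontaneous CP phase.

## References

[1] J. C. Pati and A. Salam, Phys. Rev. D 10, 275 (1974); R. N. Mohapatra and J. C. Pati, Phys. Rev. D 11, 566 (1975); G. Senjanović and R. N. Mohapatra, Phys. Rev. D 12, 1502 (1975).

[2] P. Cho and M. Misiak, Phys. Rev. D 49, 5894 (1994); K. S. Babu, K. Fujikawa and A. Yamada, Phys. Lett. B 333, 196 (1994).

[3] C. S. Kim and Y. G. Kim, hep-ph/9905529.

[4] M. Blanke, A. J. Buras, K. Gemmler and T. Heidsieck, arXiv:1111.5014.

[5] F.-S. Yu, E. Kou and C.-D. Lü, arXiv:1305.3173.

[6] K. Kiers et al., hep-ph/0205082; A. Maiezza, M. Nemevšek, F. Nesti and G. Senjanović, arXiv:1005.5160.

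[7] Y. Zhang, H. An, X. Ji and R. N. Mohapatra, arXiv:0704.1662 and arXiv:0712.4218.

[8] G. Senjanović and V. Tello, arXiv:1408.3835 and arXiv:1502.05704.

[9] W. Dekens, L. Andreoli, J. de Vries, E. Mereghetti and F. Oosterhof, arXiv:2107.10852.

[10] V. Tello, arXiv:2603.19462 and arXiv:2608.26063.

[11] T. Mannel and S. Recksiegel, hep-ph/9701399.

[12] D. Atwood, M. Gronau and A. Soni, Phys. Rev. Lett. 79, 185 (1997).

[13] C. Jarlskog, Phys. Rev. Lett. 55, 1039 (1985).

[14] P. Ball, J.-M. Frère and J. Matias, hep-ph/9910211.

[15] G.-y. Huang and S. Zhou, arXiv:2009.04851; Particle Data Group, Phys. Rev. D 110, 030001 (2024).

[16] A. Maiezza and M. Nemevšek, arXiv:1407.3678.

[17] LHCb Collaboration, arXiv:2010.06011.
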